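\documentclass[reqno,12pt]{amsart}

\usepackage[centering,text={17cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\Car}{\mathcal{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[]{Many quadratic function fields of every $3$-torsion rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite field $\F_q$ of characteristic $3$. We prove that every $r\geq 0$ is the exact $3$-rank of the class group of $\gg X^{1/2}$ quadratic extensions of $\F_q(t)$ of discriminant at most $X$. In any odd characteristic $p$, we obtain $\gg X^{3/(2p)}$ extensions of $p$-rank at least $r$. The exponents do not depend on $r$. The fields come from the curves $y^2=(t^{p^m}-t)^2+s(t)^p$, whose Jacobians share a large group of rational $p$-torsion points as $s$ varies.
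\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a global field and $\ell$ an odd prime. The Cohen--Lenstra heuristics \cite{CL} predict that each $r\geq0$ is the $\ell$-rank of the class group for a positive proportion of the quadratic extensions of $K$. For a fixed $K$ very little of this is known once $r$ is large. Over $\mathbb{Q}$ it is open whether large ranks occur at all. Over $\F_q(t)$ with $\ell\nmid q$, the theorems of Ellenberg--Venkatesh--Westerland \cite{EVW} and Landesman--Levy \cite{LL} require $q$ to be large in terms of $r$. For fixed $q$, Setayesh and Tsimerman \cite{ST}, following \v{C}esnavi\v{c}ius \cite{C}, proved that the $\ell$-rank is unbounded, by finding a sparse sequence of hyperelliptic curves of genus $g$ whose rank has order $g/\log g$.

This leaves two questions. The first is whether every rank occurs. The second is how many fields of large rank there are. One can produce more examples from a given curve by pulling it back along rational functions, but this gives $X^\theta$ fields of discriminant at most $X$ with $\theta\to0$ as the rank grows. The same loss occurs over $\mathbb{Q}$, where for example Levin, Yan and Wiljanen \cite{LYW} obtain $X^{1/30}/\log X$ fields of $3$-rank at least $5$.

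We study both questions when $\ell$ is the characteristic $p$. This case is excluded in \cite{EVW,LL,ST}. Genus theory plays no role in it, and the model of Cais, Ellenberg and Zureick-Brown \cite{CEZ} again leads to the Cohen--Lenstra distribution. If a quadratic extension of $\F_q(t)$ is the function field of a curve $C/\F_q$, we call $\rk\Pic^0(C)(\F_q)[p]$ its \emph{rank}. There are $\asymp q^{2g}$ such extensions of genus $g$, and their discriminant has size $X=q^{2g+2}$.

\begin{thm}\label{main}
Fix a power $q$ of an odd prime $p$, an integer $r\geq0$, and $\epsilon>0$. For every sufficiently large $g$, the quadratic extensions of $\F_q(t)$ of genus $g$ satisfy the following.
\begin{enumerate}
\item If $p=3$, then $\gg_{q,r}q^{g}$ of them have rank exactly $r$.
\item For every $p$, $\gg_{q,r}q^{3g/p}$ of them have rank at least $r$.
\item For every $p$, at least $q^{(3/p-\epsilon)g}$ of them have rank $\gg_{q,\epsilon}g^{\log_p2}/\log g$.
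\end{enumerate}
\end{thm}

To our knowledge, (1) gives the first example of a global field and an odd prime for which every rank is known to occur among quadratic extensions, and (2) is the first lower bound of its kind whose exponent is independent of $r$.

Part (3) bears on the remark in \cite{ST} that no statistical argument is known for the maximal size of the rank. The Cohen--Lenstra distribution gives rank $r$ a probability of order $p^{-r^2}$, and extrapolating this would suggest that only a few special curves have rank much larger than $\sqrt g$. Since $\log_32=0.63\ldots$, in characteristic $3$ there are in fact $X^{1/2-\epsilon}$ such curves in every large genus.

Our results fall short of the predicted positive proportion, which would be $\gg q^{2g}$ fields. The method uses the additivity of $p$-th powers throughout, and says nothing about $\ell\neq p$ or about number fields.

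\subsection{Outline of the paper}

It goes back to Nagell \cite{N} that writing a discriminant as a square plus a $p$-th power produces a $p$-torsion class. In characteristic $p$ such a representation survives when we add any $p$-th power to the discriminant. We therefore work in cosets of the group of $p$-th powers, as was done for the M\"obius function in \cite{CCG,SS}. The classes that we carry along a coset come from rational points on the curve $b^p-b=za^p$. Abramovich and Voloch \cite{AV} showed that curves of this type can have many points, and section 2 gives the variant of their construction that we need. In section 3 we turn these points into torsion classes.

The main work is in section 4. In characteristic $3$ the Cartier operator varies linearly along a coset, and we use this to show that the average number of further $3$-torsion classes in our family is at most $1+\epsilon$. We deduce the theorem in section 5.

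\section{Logarithmic differentials on the line}

Let $K=\F_q(t)$. For an effective divisor $D$ on $\PP^1$ we write $|D|=q^{\deg D}$. We let $S_n$ denote the polynomials of degree at most $n$, viewed as sections of $\OO(n)$. Thus a nonzero $x\in S_n$ has an effective divisor $\dv(x)$ of degree $n$, which may contain $\infty$, and the words ``zero'' and ``squarefree'' always refer to this divisor.

We denote the Cartier operator by $\Car$. It is additive and satisfies $\Car(x^p\omega)=x\,\Car(\omega)$. Its kernel consists of the exact forms, and its fixed points are the forms $dx/x$. In particular, a fixed form has at most simple poles, with residues in $\F_p$.

Set $Q=p^m$ with $m\geq1$, and $z=t^Q-t\in S_Q$. Let $\Sigma$ consist of the zeros of $z$ together with $\infty$. Consider the $\F_p$-vector space
$$\Omega=\Big\{\,b\,\frac{dz}{z}\;:\;b\in K,\quad b^p-b=za^p\text{ for some }a\in K\Big\}.$$
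Each of these forms equals $b^p\,dz/z-a^p\,dz$, and so is fixed by $\Car$. For a monic factor $A$ of $z$, let $\Omega(A)\subset\Omega$ consist of the forms that are regular away from the roots of $A$, including at $\infty$.

\begin{lemma}\label{points}
We have $\dim\Omega(z)\geq2^m/m$. If $AP$ divides $z$ and $P$ is irreducible, then $\Omega(A)$ has codimension at most $1$ in $\Omega(AP)$.
\end{lemma}

\begin{proof}
For $I\subset\Z/m\Z=\{0,\dots,m-1\}$ set $t_I=\prod_{i\in I}t^{p^i}$. If $m-1\notin I$ then $t_I^p=t_{I+1}$. Otherwise $t_I^p=t^QN$ and $t_{I+1}=tN$, where the monomial $N$ is a $p$-th power. In both cases $t_I^p-t_{I+1}\in zK^p$. Hence, if $b$ is the sum of the $t_I$ over an orbit of $I\mapsto I+1$, then $b^p-b\in zK^p$. These sums are linearly independent, and there are at least $2^m/m$ of them. Their degrees are at most $(Q-1)/(p-1)\leq Q-2$, so $b\,dz/z=-b\,dt/z$ is regular at $\infty$.

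The second claim holds because $\Omega(A)$ is the kernel of $\res_P:\Omega(AP)\to\F_p$.
\end{proof}

\begin{lemma}\label{cut}
Let $p=3$, $r\geq0$ and $j\in\{0,1,2\}$. Then we can choose $m$ and $A$ such that $\dim\Omega(A)=r$ and $\deg A\equiv j\bmod3$.
\end{lemma}

\begin{proof}
Take $Q=q^{2\cdot3^i}$, with $i$ large enough that $2^m/m\geq r+q^2$. The irreducible factors of $z$ include all those of degree $1$ and $2$, of which there are at most $q^2$, and the others have degree divisible by $3$. Start with $A=1$ if $j=0$, and with an irreducible $A$ of degree $j$ otherwise. Then $\Omega(A)=0$ by the residue theorem. Now multiply $A$ by the factors of degree divisible by $3$, one at a time. By lemma \ref{points} the dimension grows by at most $1$ at each step, and its final value is at least $2^m/m-q^2\geq r$.
\end{proof}

\section{A common subgroup of the Jacobians}

The quadratic extensions of $K$ of genus $g$ correspond to the curves $C_f:y^2=f$, with $f\in S_{2g+2}$ squarefree and taken modulo $\F_q^{\times2}$. Define $\kappa$ by $\Car(x\,dt)=\kappa(x)\,dt$, so that
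$$\kappa\Big(\sum_i a_it^i\Big)=\sum_i a_{pi+p-1}^{1/p}\,t^i$$
and $\kappa$ maps $S_{pn-2}$ to $S_{n-2}$. For any $f\in S_{2g+2}$ set
$$V_f=\{h\in S_{g-1}:\kappa(f^{(p-1)/2}h)=h\}.$$

Over an algebraically closed field, the $p$-torsion of $\Pic^0$ of a curve is canonically isomorphic to the group of regular forms fixed by $\Car$ \cite[Proposition 10]{Se}. Taking Galois invariants gives the same statement over $\F_q$. For squarefree $f$, the regular forms on $C_f$ are the $h\,dt/y$ with $h\in S_{g-1}$, and $\Car(h\,dt/y)=\kappa(f^{(p-1)/2}h)\,dt/y$. Therefore
\begin{equation}\label{serre}
\Pic^0(C_f)(\F_q)[p]\cong V_f.
\end{equation}

We now define our family. Write $z=AB$ with $A\in S_\alpha$ and $B\in S_\beta$ monic of degrees $\alpha$ and $\beta$. Suppose that $g+1=\alpha+p\gamma$ for an integer $\gamma\geq0$, and that $\delta:=2\gamma+2Q/p-\beta\geq0$. For $0\neq c\in S_\gamma$ and $s\in S_\delta$ we set
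$$f=f_{c,s}=A^2c^{2p}+B^{p-2}s^p\in S_{2g+2}.$$
Note that
\begin{equation}\label{square}
B^2f=z^2c^{2p}+(Bs)^p.
\end{equation}
The derivative of this is $-2zc^{2p}$, so $f$ determines $\pm c$, and then $s$. Thus each quadratic extension arises from at most $q-1$ pairs $(c,s)$ with $f_{c,s}$ squarefree.

\begin{lemma}\label{sqfree}
Suppose that $c$ has no zero in $\Sigma$. If $f_{c,s}$ does not vanish at any place of $\Sigma$ or at any zero of $c$, then it is squarefree. At each of these places, the condition excludes at most one value of $s$ in the residue field.
\end{lemma}

\begin{proof}
At any other place, $B^2/c^{2p}$ is a unit, and so is the derivative $-2z$ of $B^2f/c^{2p}$. So $f$ has at most a simple zero there. For the second claim, $f$ never vanishes at a zero of $B$, and at the remaining places the value of $f$ is a bijective function of the value of $s$.
\end{proof}

\begin{prop}\label{embed}
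If $f=f_{c,s}$ is squarefree, then $\Omega(A)$ embeds in $\Pic^0(C_f)(\F_q)[p]$.
\end{prop}

\begin{proof}
Let $\eta=b\,dz/z\in\Omega(A)$, with $b=b^p-za^p$. We may write $\eta=h_0\,dt/A$ with $h_0\in S_{\alpha-2}$. Then $c^ph_0\in S_{g-1}$, so the form $\omega=Ac^p\eta/y$ is regular on $C_f$.

Set $Y=By/c^p$. By \eqref{square} we have $Y\,dY=z\,dz$, and hence $dz/Y=d(z+Y)/(z+Y)$. It follows that
$$\omega=b\,\frac{dz}{Y}=b^p\,\frac{d(z+Y)}{z+Y}-a^p\,dY,$$
and so $\Car(\omega)=b\,d(z+Y)/(z+Y)=\omega$. The map $\eta\mapsto\omega$ is additive and injective, so the result follows from \eqref{serre}.
\end{proof}

\section{Size of the remaining torsion in characteristic $3$}

In this section $p=3$. We fix $q,m,A,B$, allow implied constants to depend on them, and let $g$ tend to infinity. Set $\mu=\gamma+Q/3$, so that
$$f=A^2c^6+Bs^3,\qquad g+1=3\mu-\beta,\qquad\delta=2\mu-\beta.$$
Then $h\mapsto\kappa(Bh)$ is an additive map $S_{g-1}\to S_{\mu-2}$. We let $V_f^0$ be the intersection of its kernel with $V_f$. The next lemma shows that this is the subgroup we have just constructed.

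\begin{lemma}\label{known}
If $c$ has no zero in $\Sigma$, then $V_f^0\cong\Omega(A)$.
\end{lemma}

\begin{proof}
For $h\in S_{g-1}$ write $\eta=h\,dt/(Ac^3)=b\,dz/z$. Since $b\,dz=Bh\,dt/c^3$, we have $\kappa(Bh)=0$ if and only if $b\,dz$ is exact, that is, $b=b_0^3+b_1^3z$ for some $b_0,b_1\in K$. In this case $\kappa(fh)=\kappa(A^2c^6h)$, so $h\in V_f$ if and only if $\Car(\eta)=\eta$, which means that $b_0=b$. Thus $h\in V_f^0$ if and only if $\eta\in\Omega$.

Such an $\eta$ is regular away from the zeros of $Ac$. A pole at a zero of $c$ would be simple, and would give the exact form $z\eta$ a nonzero residue. Hence $\eta\in\Omega(A)$. Conversely, every element of $\Omega(A)$ comes from some $h\in S_{g-1}$, as in the proof of proposition \ref{embed}.
\end{proof}

\begin{lemma}\label{onto}
For large $g$, the map $h\mapsto\kappa(Bh)$ from $S_{g-1}$ to $S_{\mu-2}$ is surjective.
\end{lemma}

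\begin{proof}
The set $\kappa(B\F_q[t])$ is an ideal, which contains the coprime polynomials $\kappa(B^3t^2)=B$ and $\kappa(B^2B')=B'$. So it is all of $\F_q[t]$, and for large $g$ the image of our map contains $S_\beta$. The image is an $\F_q$-subspace, and for $\beta<i\leq\mu-2$ it contains $\kappa(Bt^{3i+2-\beta})$, which has degree exactly $i$.
\end{proof}

We now fix the behaviour of the family at $\Sigma$. Let $\nu=Q(Q+1)$ and $M=z^Q\in S_\nu$, so that $M$ vanishes to order $Q$ at each place of $\Sigma$ and nowhere else. For $L\geq Q$, let $T_L$ be the set of $c\in S_\gamma$ with no zero of degree at most $L$. Such a $c$ has no zero in $\Sigma$, and for large $g$ we have
$$\#T_L=\rho_Lq^{\gamma+1},\qquad\rho_L=\prod_{\deg P\leq L}(1-|P|^{-1})\gg\frac1L.$$
For each $c\in T_L$, use lemma \ref{sqfree} to choose $s_0\in S_\delta$ such that $f_0=f_{c,s_0}$ has no zero in $\Sigma$. We define
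$$\mathcal F_L=\{(c,s_0+Ms_1):c\in T_L,\ s_1\in S_{\delta-\nu}\}.$$
Our goal is to bound the average of $\#(V_f\setminus V_f^0)$ over $\mathcal F_L$, and we do this by duality.

\bigskip

At a finite place $P$ we view $S_n$ inside the completed local ring $\OO_P\subset K_P$. At $P=\infty$ we do the same after replacing $x\in S_n$ by $t^{-n}x$, and we use the coordinate $-1/t$ in place of $t$ for derivatives, residues and $\kappa$. This convention is compatible with $\kappa:S_{3n-2}\to S_{n-2}$ and with the derivative $S_{3n}\to S_{3n-2}$.

A \emph{principal part} is an element $u=(u_P)$ of $\bigoplus_PK_P/\OO_P$. For $h\in S_n$ we set
$$\langle u,h\rangle=\sum_P\Tr\res_P(u_Ph\,dt)\in\F_3,$$
where $\Tr$ is the trace from the residue field to $\F_3$. We use three standard facts.
\begin{itemize}
\item Let $\psi$ be a nontrivial character of $\F_3$. The average of $\psi(\langle u,h\rangle)$ over the $|D|$ principal parts with poles bounded by $D$ is $1$ if $h$ vanishes on $D$, and $0$ otherwise.
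\item We have $\langle u,\kappa(x)\rangle=\langle u^3,x\rangle$, because $\res\Car(\omega)=(\res\omega)^{1/3}$.
\item By Serre duality, if $\langle u,S_n\rangle=0$ then $u$ is the principal part of a rational section of $\OO(-n-2)$.
\end{itemize}

Let $D_u$ be the least effective divisor such that the poles of $u$ are bounded by $D_u+\dv(M)$. Let $H_D$ be the group of $h\in S_{g-1}$ such that $\kappa(Bh)$ vanishes on $D$. Finally, set
$$U(c)=\{u:\deg D_u\leq\mu-2\text{ and }\langle u-f_0u^3,H_{D_u}\rangle=0\}.$$

\begin{lemma}\label{dual}
For large $g$ and $c\in T_L$, the average of $\#(V_f\setminus V_f^0)$ over $s_1\in S_{\delta-\nu}$ is at most
$$\sum_{u\in U(c)}|D_u|^{-1}.$$
\end{lemma}

\begin{proof}
Write $a=\kappa(Bh)$. Since $f=f_0+B(Ms_1)^3$, we have $h\in V_f$ if and only if
$$h-\kappa(f_0h)=Ms_1a.$$
If $a\neq0$, this has exactly one solution $s_1\in S_{\delta-\nu}$ when the left side vanishes on $\dv(Ma)$, and none otherwise. The divisor $\dv(Ma)$ has degree $\nu+\mu-2$. So the number $N$ of pairs $(s_1,h)$ with $h\in V_f\setminus V_f^0$ is
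$$N=q^{-(\nu+\mu-2)}\sum_{\deg D_u\leq\mu-2}\ \sum_{\substack{h\in H_{D_u}\\ \kappa(Bh)\neq0}}\psi(\langle u-f_0u^3,h\rangle).$$
The $h$ with $\kappa(Bh)=0$ form a group, so the sum of a character over them is nonnegative, and we get an upper bound by including them. The inner sum then vanishes unless $u\in U(c)$, in which case it equals $\#H_{D_u}=q^g/|D_u|$ by lemma \ref{onto}. Since $g-(\nu+\mu-2)=\delta-\nu+1$, the result follows.
\end{proof}

We study $U(c)$ by differentiating. By \eqref{square} we have
$$\partial u:=\big(B^2(u-f_0u^3)\big)'=(B^2u)'-Zc^6u^3,\qquad\text{where }Z=(z^2)'.$$
This is an additive operator on each $K_P/\OO_P$. Note that $Z$ is a unit outside $\Sigma$, and vanishes to order at most $Q$ at each place of $\Sigma$.

\begin{lemma}\label{local}
Let $c\in T_L$, and let $u\in K_P/\OO_P$ have a pole of order $e\geq1$ and satisfy $\partial u=0$.
\begin{enumerate}
\item If $P\in\Sigma$, then $e\leq Q$.
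\item If $P\notin\Sigma$, then $P$ is a zero of $c$ and $3\mid e$.
\end{enumerate}
In particular, for $P\notin\Sigma$ the equation $\partial u=0$ has at most $|P|^{\lfloor n/3\rfloor}$ solutions with a pole of order at most $n$.
\end{lemma}

\begin{proof}
The term $(B^2u)'$ has a pole of order at most $e+1$. If $P\in\Sigma$, the term $Zc^6u^3$ has a pole of order at least $3e-Q$. So $3e-Q\leq e+1$, which gives (1).

If $P\notin\Sigma$ and $j=\ord_Pc$, then $Zc^6u^3$ has valuation $6j-3e$. Since $3e>e+1$, we must have $j>0$. If $3\nmid e$, then $(B^2u)'$ has a pole of order exactly $e+1$, so $e+1=3e-6j$. This is impossible by parity. The last claim follows because the solutions form a group, whose filtration by pole order jumps only at multiples of $3$, each time by an index of at most $|P|$.
\end{proof}

For each effective divisor $D$, fix a section $E_D$ with divisor $D+\dv(M)$.

\begin{lemma}\label{global}
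Let $c\in T_L$ and $u\in U(c)$, and write $D=D_u$. Then $\partial u$ is the principal part of $G/E_D^3$ for some
$$G\in S_n,\qquad n=3(\deg D+\nu+\beta-\mu)-2.$$
Moreover, if $P\notin\Sigma$ has multiplicity $1$ in $D$, then $D$ and $G$ leave at most two possibilities for $c\bmod P$.
\end{lemma}

\begin{proof}
Let $\phi\in S_{3\mu-3\beta}$. Then $h=B^2\phi'$ lies in $S_{g-1}$ and satisfies $\kappa(Bh)=B\kappa(\phi')=0$, so $h\in H_D$. Integrating by parts,
$$0=\langle u-f_0u^3,B^2\phi'\rangle=-\langle\partial u,\phi\rangle.$$
The poles of $\partial u$ are bounded by $3\dv(E_D)$, so the first claim follows from Serre duality.

Now let $P$ be as in the second claim. Then $E=E_D$ has a simple zero at $P$, and $u_P=w/E$ for a unit $w$. The first claim gives
\begin{equation}\label{cong}
\frac{E^3}{Z}\Big(\frac{B^2w}{E}\Big)'-(wc^2)^3\equiv\frac GZ\pmod{P^3}.
\end{equation}
The first term is congruent to $-B^2wE'E/Z$ modulo $P^2$, and the second is a cube. Differentiating \eqref{cong}, we find that
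$$-B^2w(E')^2/Z\equiv(G/Z)'\pmod P.$$
Hence $D$ and $G$ determine $w\bmod P$. By \eqref{cong} we also have $w^3c^6\equiv-G/Z\pmod P$, so they determine $c^6\bmod P$, and therefore $c^2\bmod P$.
\end{proof}

We can now bound the average.

\begin{prop}\label{moment}
Let $\epsilon>0$. If $L$ is sufficiently large, and $g$ is sufficiently large in terms of $L$, then the average of $\#(V_f\setminus V_f^0)$ over $\mathcal F_L$ is at most $1+\epsilon$.
\end{prop}

\begin{proof}
We split the sum in lemma \ref{dual} into three parts.

\begin{enumerate}
\item \emph{$\partial u=0$, and $u$ is supported on $\Sigma$.} By lemma \ref{local} we have $D_u=0$, so $u-f_0u^3$ is orthogonal to all of $S_{g-1}$. Its poles are bounded by $3\dv(M)$, so it is zero once $g\geq3\nu$. As $f_0$ is a unit on $\Sigma$, this forces $u=0$. This part contributes $1$.

\medskip
\item \emph{$\partial u=0$, and $u$ is not supported on $\Sigma$.} By lemma \ref{local} there are at most $q^\nu$ choices for $u$ on $\Sigma$, and this part contributes at most
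$$q^\nu\Big(\prod_{P\mid c}\sum_{i\geq0}|P|^{i-3i}-1\Big)\leq q^\nu\Big(\prod_{\deg P>L}(1-|P|^{-2})^{-1}-1\Big).$$
This is less than $\epsilon/2$ for large $L$.

\medskip
\item \emph{$\partial u\neq0$.} Here we also average over $c$. Let $D,G$ be as in lemma \ref{global}. Since $G\neq0$ we have $\deg D\geq\mu-\nu-\beta$. Since $\deg D\leq\mu-2$, there are $O(1)$ choices of $G$ for each $D$. Given $c,D,G$, any two choices of $u$ differ by an element of the kernel of $\partial$, so by lemma \ref{local} the number of choices is at most
$$q^\nu\prod_{P\notin\Sigma}|P|^{\lfloor\ord_P(D)/3\rfloor}.$$
Let $D_1$ be the sum of the places outside $\Sigma$ of multiplicity $1$ in $D$. Since $\deg D_1\leq\gamma+Q$, each residue class modulo $D_1$ contains $O(q^\gamma/|D_1|)$ elements of $S_\gamma$. By lemma \ref{global}, a given pair $D,G$ therefore occurs for $O\big(q^\gamma\prod_{P\in D_1}2/|P|\big)$ values of $c$. So the average of this part over $T_L$ is
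$$\ll\rho_L^{-1}\sum_{\deg D\geq\mu-\nu-\beta}W(D),$$
where $W$ is the multiplicative function on effective divisors given by
$$W(eP)=\begin{cases}|P|^{-e}&P\in\Sigma\\ 2|P|^{-2}&P\notin\Sigma,\ e=1\\ |P|^{\lfloor e/3\rfloor-e}&P\notin\Sigma,\ e\geq2.\end{cases}$$
For $P\notin\Sigma$ we have $\sum_{e\geq1}W(eP)=O(|P|^{-2})$, so $\sum_DW(D)$ converges. For fixed $L$, our bound is a multiple of a tail of this series, and tends to $0$ as $g\to\infty$.
\end{enumerate}
Adding the three parts completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

We deduce theorem \ref{main} from the following more precise statement.

\begin{thm}\label{realmain}
Let $q$ be a power of an odd prime $p$.
\begin{enumerate}
\item Let $p=3$, $\epsilon>0$, and fix $m$ and $A$ with $\dim\Omega(A)=r$. Let $L$ be sufficiently large, and let $g\equiv\deg A-1\bmod3$ be sufficiently large in terms of $L$. Then for a proportion at least
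$$1-\frac1{2\cdot3^r}-\epsilon$$
of the pairs in $\mathcal F_L$, the polynomial $f=f_{c,s}$ is squarefree and $\rk\Pic^0(C_f)(\F_q)[3]=r$.
\item Let $m\geq1$ and $g\geq2p^{m+1}$. Then the number of quadratic extensions of genus $g$ and rank at least $2^m/m-p$ is both
$$\gg_q\frac{q^{(3g-p^m)/p}}{(\log g)^3}\qquad\text{and}\qquad\gg_{q,m}q^{3g/p}.$$
\end{enumerate}
\end{thm}

\begin{proof}
For (1), note that no $f$ in our family has a zero in $\Sigma$. By lemma \ref{sqfree}, it is therefore squarefree unless $c$ and $s$ have a common zero $P$, which must have degree greater than $L$. The proportion of $c\in T_L$ vanishing at $P$ is at most $\rho_L^{-1}|P|^{-1}$. For such a $c$ we have $\deg P\leq\gamma\leq\delta-\nu$, so $s$ vanishes at $P$ for a proportion $|P|^{-1}$ of the $s_1$. Thus $f$ fails to be squarefree for a proportion at most
$$\rho_L^{-1}\sum_{\deg P>L}|P|^{-2}\ll Lq^{-L}.$$
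By lemma \ref{known}, $V_f^0$ has order $3^r$. So if $V_f\neq V_f^0$ then $\#(V_f\setminus V_f^0)\geq2\cdot3^r$, and by proposition \ref{moment} this happens for a proportion at most $(1+\epsilon)/(2\cdot3^r)$. The claim follows from \eqref{serre}.

\bigskip

For (2), choose $0\leq\beta<p$ with $\beta\equiv-g-1\bmod p$, and let $B$ be a product of $\beta$ linear factors of $z$. Then $\gamma=(g+1-Q+\beta)/p$ is an integer, and $\dim\Omega(A)\geq2^m/m-p$ by lemma \ref{points}. By proposition \ref{embed}, it is enough to count the pairs $(c,s)$ with $f_{c,s}$ squarefree.

Our assumption on $g$ gives $\gamma\geq Q+p-1$ and $\delta\geq\gamma+Q$. For a finite set $T$ of places write $\Phi(T)=\prod_{P\in T}(1-|P|^{-1})$, and write $\Phi(c)$ when $T$ is the set of zeros of $c$. Since $\Sigma$ has degree $Q+1$, exactly $q^{\gamma+1}\Phi(\Sigma)$ values of $c$ have no zero in $\Sigma$. For each of them, lemma \ref{sqfree} and the Chinese remainder theorem give at least $q^{\delta+1}\Phi(\Sigma)\Phi(c)$ values of $s$ with $f_{c,s}$ squarefree. Now
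$$\gamma+\delta=\frac{3g-Q}{p}+O_p(1),$$
and $\Phi(\Sigma),\Phi(c)\gg_q1/\log g$ by Mertens' estimate. This gives the first bound. The average of $-\log\Phi(c)$ over our values of $c$ is at most $2\Phi(\Sigma)^{-1}\sum_P|P|^{-2}$. So by convexity the average of $\Phi(c)$ is $\gg_{q,m}1$, which gives the second bound.
\end{proof}

To prove theorem \ref{main}(1), we use lemma \ref{cut} to choose $m$ and $A$ for each residue class of $g$ modulo $3$, and apply theorem \ref{realmain}(1) with $\epsilon=1/4$ and $L$ fixed. The family $\mathcal F_L$ has $\gg q^{\gamma+\delta}\gg q^g$ members, at least a quarter of them give extensions of rank exactly $r$, and each extension arises at most $q-1$ times. Part (2) follows from theorem \ref{realmain}(2) on fixing $m$ with $2^m/m\geq r+p$. Part (3) follows on taking the largest $m$ with $p^m\leq g\cdot\min(\epsilon,1/(2p))$. \qed

\bigskip

We remark that in section 4 we are free to choose $s_0$ so that the value of $f_0$ at $\infty$ is a nonsquare. Then $\infty$ is inert in all of our fields, and $\Pic^0(C_f)(\F_q)$ has index $2$ in the ideal class group of $\F_q[t,\sqrt f]$. So theorem \ref{main}(1) also holds for the ideal class groups of imaginary quadratic function fields.

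\end{document}
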